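\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\logit}{logit}

\title[Genealogies in a two-sided random environment]{Genealogies of Wright--Fisher diffusions with selection and mutation in a two-sided random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a two-type population of size $N$ with mutation rates of order $1/N$, in which selection is driven by a L\'evy environment that can favor either type. We prove that the mean coalescence time of two individuals is $N^{\gamma+o(1)}$, where $\gamma\in[0,1]$ is an explicit function of two Cram\'er exponents. When these exponents differ and $\gamma<1$, the genealogy converges to an explicit coalescent with simultaneous multiple mergers, which depends on the environment through one number. For the classical haploid model we find all regimes, with exact constants. They parallel those of random walks in random environment. In a recurrent environment the time scale is $(\log N)^2$, and the environment determines both the merger times and the type of the common ancestor. In a transient environment with exponent $\kappa$ the time scale is $N^{2\kappa}\wedge N$, and the limit is Kingman's coalescent exactly when $\kappa>1/2$.
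\end{abstract}

\maketitle

\section{Introduction}\label{S1}

In a haploid population of size $N$ with types $0$ and $1$, whose selective regime is driven by a L\'evy process $S$, the frequency of type $0$ is modeled by
\begin{equation}\label{intro}
\dd X=\frac{\theta_0(1-X)-\theta_1X}{N}\,\dd t+X(t-)(1-X(t-))\,\dd S+\sqrt{\frac{2X(1-X)}{N}}\,\dd B .
\end{equation}
Time is counted in generations and $\theta_i/N$ is the mutation rate towards type $i$. If $S=0$, the genealogy of a sample is Kingman's coalescent on the time scale $N$. Cordero and V\'echambre \cite{CV} studied \eqref{intro} when $S$ is a subordinator, so that type $0$ is always favored. They extended the ancestral selection graph of \cite{KN} and obtained recursions for the stationary and the ancestral type distributions. Their method rests on a moment duality. They pointed to environments that can favor either type as the more realistic case, and as one out of reach of that method.

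Two-sided environments have received attention since. V\'echambre \cite{Ve} gave series for fixation probabilities. Cordero, Hummel and V\'echambre gave criteria for fixation and coexistence in $\Lambda$-models \cite{CHV} and developed a Bernstein duality \cite{CHV2}. These works concern type frequencies. For the genealogical tree, the closest work we know is that of Taylor \cite{Ta13}, who set up a structured coalescent for Brownian fluctuations and used it to compute coalescence times. We know of no limit theorem for the tree. The question matters because genetic diversity varies much less between species than population size does \cite{Le}, and selection at linked sites is a proposed cause \cite{Gi00}. One would like to know when fluctuating selection changes the order of the coalescence time, and what then replaces Kingman's coalescent.

We answer these questions as $N\to\infty$ with the law of the environment fixed. We allow frequency-dependent selection, and two rules for the effect of a jump. While type $i$ is rare, its log-frequency is close to a L\'evy process, which has a signed Cram\'er exponent $\alpha_i$. Label the types so that $\alpha_0\ge\alpha_1$. For every two-sided environment in our class, the mean coalescence time of a pair is $N^{\gamma+o(1)}$ with
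\[
\gamma=\min\{1,\ \alpha_0^++\alpha_1^-\}.
\]
If $\alpha_0>\alpha_1$ and $\gamma<1$, the genealogy converges to a coalescent $\Xi_\kappa$, where $\kappa=\alpha_0^+$. In the haploid model of Gillespie \cite{Gi73} and Karlin and Levikson \cite{KL} one has $\alpha_0=-\alpha_1=\kappa$, and we obtain the following classification.
\begin{center}
\begin{tabular}{lll}
\hline
exponent & time scale & limiting genealogy\\
\hline
$\kappa=0$ & $(\log N)^2$ & Ewens mergers at times set by the environment\\
$0<\kappa<1/2$ & $N^{2\kappa}$ & $\Xi_\kappa$\\
$\kappa=1/2$ & $N$ & Kingman's coalescent and $\Xi_{1/2}$ superposed\\
$\kappa>1/2$ & $N$ & Kingman's coalescent\\
\hline
\end{tabular}
\end{center}
We also classify the genealogies for \eqref{intro} itself and determine limits of the ancestral type distribution. For $\kappa=0$ the result is quenched and holds for general deterministic environments.

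Several ingredients have precedents. The table is the counterpart of the theorems of Kesten, Kozlov and Spitzer \cite{KKS} and Sinai \cite{Si}, and the exponent $2\kappa$ occurs for the matrix products of Derrida and Hilhorst \cite{DH}. Power laws for extinction times in random environments are classical in ecology \cite{La}. Multiple mergers are known to arise from recurrent sweeps \cite{DS} and from bottlenecks imposed on a population \cite{BBMST}, and a single sweep with recurrent mutation produces an Ewens partition \cite{PH}. Here no sweeps or bottlenecks are put into the model. They are large deviations of the environment, and the work lies in finding their rate and their law.

Section \ref{S2} describes the model and states the results. Section \ref{S3} contains estimates for the frequency process. The annealed results are proved in Section \ref{S4}, the quenched ones in Section \ref{S5}, and those on the ancestral type in Section \ref{S6}. Appendix \ref{App} lists the facts we quote.

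\section{Description of the model and main results}\label{S2}

\noindent\textbf{Notation.} We write $a^\pm=\max\{\pm a,0\}$, $\logit x=\log(x/(1-x))$, and $\Rightarrow$ for convergence in distribution. Limits are taken as $N\to\infty$ unless stated otherwise.

\subsection{The Wright--Fisher diffusion in a two-sided environment}\label{s21}

Fix $\theta_0,\theta_1>0$, $g\ge0$, a Lipschitz function $\sigma$ on $[0,1]$, and a measure $\mu$ on $\mathbb R\setminus\{0\}$ with $\int u^2\mu(\dd u)<\infty$. The environment consists of a Brownian motion $B'$ and a Poisson measure with intensity $\dd t\,\mu(\dd u)$, whose compensated version is $\tilde P$. These and the Brownian motion $B$ are independent. We consider
\begin{equation}\label{sde}
\begin{split}
\dd X={}&\frac{\theta_0(1-X)-\theta_1X}{N}\,\dd t+\sqrt{\frac{2X(1-X)}{N}}\,\dd B\\
&+X(1-X)\Big(\sigma(X)\,\dd t+\sqrt g\,\dd B'+\int j(X,u)\,\tilde P(\dd t,\dd u)\Big),
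\end{split}
\end{equation}
with coefficients evaluated at $t-$. Jumps follow one of two rules.
\begin{itemize}
\item \emph{Additive rule:} $j(x,u)=u$, and $\mu$ has compact support in $(-1,1)$. This is the rule of \cite{CV,Ve,CHV}. For constant $\sigma$ we recover \eqref{intro}, with $\E S(1)=\sigma$.
\item \emph{Multiplicative rule:} $j(x,u)=u/(1+ux)$, and $\mu$ has compact support in $(-1,\infty)$. A jump multiplies the odds $X/(1-X)$ by $1+u$.
\end{itemize}
Throughout, the environment is \emph{two-sided}: either $g>0$, or $\mu$ charges both half-lines. This class of models is invariant under exchange of the types. Equation \eqref{sde} has a pathwise unique strong solution in $[0,1]$, which is a Feller process; see the Yamada--Watanabe type results in \cite{LP,PP} and their use in \cite{CV,CHV}. Under $\P_x$ it starts at $x$. Under $\P$ it is stationary and indexed by $\mathbb R$. The stationary law is unique for large $N$ by Lemma \ref{mix}.

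Set $X_0=X$ and $X_1=1-X$. When $1/N\ll X_i\ll1$, the increments of $\log X_i$ are close to those of a L\'evy process $\xi_i$ with $\E e^{a\xi_i(t)}=e^{t\psi_i(a)}$, where
\[
\psi_0(a)=a\sigma(0)+\frac g2a(a-1)+\int\big[(1+j(0,u))^a-1-aj(0,u)\big]\mu(\dd u),
\]
and $\psi_1$ is obtained by replacing $\sigma(0)$ and $j(0,u)$ by $-\sigma(1)$ and $-j(1,u)$. The function $\psi_i$ is strictly convex and tends to $+\infty$ at $\pm\infty$. We denote its two zeros, counted with multiplicity, by $0$ and $-\alpha_i$. Thus $\alpha_i$ has the sign of $\E\xi_i(1)$. Set
\[
\gamma_0=\alpha_0^++\alpha_1^-,\qquad \gamma_1=\alpha_1^++\alpha_0^-,\qquad\text{so that}\quad\gamma_0-\gamma_1=\alpha_0-\alpha_1 .
\]
It will turn out that type $i$ needs about $N^{\gamma_i}$ generations to fall from near fixation to a frequency of order $1/N$. If $\mu=0$, then $\alpha_0=2\sigma(0)/g-1$ and $\alpha_1=-2\sigma(1)/g-1$, so all pairs of exponents occur. We write $\xi=\xi_0$. We call $\xi$ \emph{non-lattice} if, for some $t>0$, no set $r\mathbb Z$ carries the law of $\xi(t)$.

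\subsection{The genealogy}\label{s22}

As in \cite{KDH,BES,Ta13}, we define the genealogy to be the structured coalescent along the path of $X$. Its states are partitions of $\{1,\dots,n\}$ whose blocks, called \emph{lines}, carry types. Given $X$, and going backward in time, a line of type $i$ changes type at rate $\theta_iX_{1-i}/(NX_i)$, and two lines of type $i$ merge at rate $2/(NX_i)$. The environment acts only through $X$, because it treats individuals of the same type alike. In a \emph{uniform sample} the initial types are independent given $X$, and equal to $0$ with probability $X(0)$.

Define the \emph{clocks}
\[
\dd D_i=\frac{\dd t}{NX_i},\qquad \dd H_i=\frac{X_{1-i}}{NX_i}\,\dd t=\dd D_i-\frac{\dd t}{N},
\]
and write $D_i(t)$, $H_i(t)$ for their increments over $[0,t]$. Let $G_i$ be the generator under which each line of type $i$ changes type at rate $\theta_i$ and each pair of lines of type $i$ merges at rate $2$. Let $G$ merge each pair of lines of equal type at rate $2$. The rates of the genealogy are then
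\begin{equation}\label{rates}
G_0\,\dd H_0+G_1\,\dd H_1+G\,\dd t/N .
\end{equation}
If $X_i$ reaches $0$, then $H_i$ diverges on approach, by \eqref{rep} and (A2). So lines leave a type before it disappears. As the two clocks cannot diverge at the same instant, the chain is well defined. The kernel $e^{\infty G_i}$ merges the lines of type $i$ according to an Ewens partition with parameter $\theta_i$, and changes their type. We call this an \emph{Ewens$(\theta_i)$ merger}.

We say that the genealogy converges \emph{on the time scale $T_N$} if, for each $n$, the array of pairwise coalescence times divided by $T_N$ converges in distribution. We denote by $\mathcal K$ the generator of Kingman's coalescent with rate $2$ per pair, and we identify a coalescent with its generator.

\subsection{The effective population size}\label{s23}

\begin{theorem}[Effective population size]\label{thmA}
Let $\mathcal T_N$ be the coalescence time of a uniform sample of size two from the stationary population. Then
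\[
\E\mathcal T_N=N^{\gamma+o(1)},\qquad\text{where }\gamma=\min\{1,\max\{\gamma_0,\gamma_1\}\}.
\]
\end{theorem}

The proof is in Section \ref{s41}.

\subsection{The limiting coalescent}\label{s24}

\begin{definition}[The coalescent $\Xi_\kappa$]\label{defXi}
For $k\ge0$, let $M_k$ be the following Markov kernel on partitions. Draw weights of $k+1$ classes from the Dirichlet$(1,\dots,1,\theta_0)$ law, and assign the blocks independently to the classes according to these weights. Within each of the first $k$ classes, merge all blocks. To the blocks of the last class apply an Ewens$(\theta_0)$ merger and then an Ewens$(\theta_1)$ merger. For $\kappa\in[0,1)$, set
\[
\Xi_\kappa=\sum_{k\ge0}\frac{\kappa(\kappa+1)\cdots(\kappa+k-1)}{k!}\,(M_k-\mathrm{Id}).
\]
\end{definition}

For each $n$ we have $M_k-\mathrm{Id}=O(1/k)$, so the series converges. It generates a coalescent with simultaneous multiple mergers \cite{Sc}. Formally setting $\theta_0=0$ gives a Dirichlet coalescent of the kind studied in \cite{GMSS}.

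\begin{theorem}[Limiting genealogy]\label{thmB}
Assume that $\gamma_1<\min\{\gamma_0,1\}$, and sample individuals of type $0$ from the stationary population.
\begin{enumerate}
\item Let $\gamma_0<1$ and $\kappa=\alpha_0^+$. If $\kappa>0$, assume that $\xi$ is non-lattice. Then the genealogy converges to $\Xi_\kappa$ on a time scale $T_N=N^{\gamma_0+o(1)}$.
\item Let $\gamma_0>1$. Then the genealogy converges to $\mathcal K$ on a time scale $T_N\in[cN,N]$, for some $c>0$. If $\alpha_1<0$, one can take $T_N=N$.
\end{enumerate}
If $\alpha_1<0$, both statements also hold for uniform samples.
\end{theorem}

The proof is in Section \ref{s42}. A jump with kernel $M_k$ is the trace of a collapse of type $0$ that $k$ old families survive. The rest of type $0$ is then refounded by mutants from type $1$.

\subsection{Frequency-independent selection}\label{s25}

The \emph{genic model} is given by the multiplicative rule and
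\[
\sigma(x)=m+\frac g2(1-2x)+\int\big[j(x,u)-\log(1+u)\big]\mu(\dd u).
\]
By It\^o's formula, selection then adds to $\logit X$ the increments of the L\'evy process $\xi$, whose mean is $m$. In other words, $\xi$ is the accumulated difference of log-fitnesses. Here $\xi_1=-\xi$. By symmetry we may take $m\ge0$. Then $\alpha_0=-\alpha_1=\kappa$, where $\kappa=0$ if $m=0$, and otherwise $\kappa>0$ solves $\E e^{-\kappa\xi(1)}=1$.

\begin{theorem}[Transient genic model]\label{thmC}
Let $m>0$ and let $\xi$ be non-lattice. Set $I=\int_0^\infty e^{-\xi(t)}\dd t$, $c_I=\lim_{y\to\infty}y^\kappa\P(I>y)$ and
\[
c_*=\kappa\,\Gamma(1+\kappa)\,\frac{\Gamma(\theta_1+\kappa)}{\Gamma(\theta_1)}\,c_I\,\E[I^{\kappa-1}].
\]
The genealogy of a uniform sample converges
\begin{enumerate}
\item to $c_*\Xi_\kappa$ on the time scale $N^{2\kappa}$, if $\kappa<1/2$;
\item to $\mathcal K+c_*\Xi_{1/2}$ on the time scale $N$, if $\kappa=1/2$;
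\item to $\mathcal K$ on the time scale $N$, if $\kappa>1/2$.
\end{enumerate}
\end{theorem}

For a Brownian environment $\kappa=2m/g$, so the transition occurs at $m=g/4$. The case $m=0$ is Corollary \ref{corE}. The additive rule behaves quite differently.

\begin{theorem}[Equation \eqref{intro}]\label{thmD}
Consider the additive rule with constant $\sigma$, and a uniform sample. If $\sigma\ne0$, the genealogy converges to $\mathcal K$ on the time scale $N$. If $\sigma=0$, it converges on the time scale $N$ to the following coalescent. A stationary Markov chain on $\{0,1\}$ jumps from $i$ to $1-i$ at rate $\theta_{1-i}$. At each such jump all blocks undergo an Ewens$(\theta_i)$ merger. Between the jumps they evolve according to $\mathcal K$.
\end{theorem}

Both theorems are proved in Section \ref{s43}.

\begin{remark}
Theorem \ref{thmA} has no exceptional cases. Outside the two models of this subsection, we do not identify the limiting tree when $\gamma_0=\gamma_1$, $\max_i\gamma_i=1$ or $\min_i\gamma_i\ge1$, and we do not give exact asymptotics for $T_N$ in general.
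\end{remark}

\subsection{The quenched genealogy}\label{s26}

In the genic model, $\xi$ can be replaced by any c\`adl\`ag function $\omega$. Let $\phi_c:[0,1]\to[0,1]$ add $c$ to the logit, and let $\A^0$ be the generator corresponding to the first line of \eqref{sde}. The process in the environment $\omega$ is $X(t)=\phi_{\omega(t)}(\tilde X(t))$, where
\[
\dd\tilde X=(\A^0\phi_{-\omega(t)})(X)\,\dd t+\phi_{-\omega(t)}'(X)\sqrt{2X(1-X)/N}\,\dd B .
\]
This equation for $\tilde X$ is well posed by the Yamada--Watanabe theorem. By It\^o's formula it describes the genic model given $\xi=\omega$. We consider environments $\omega_N$ and time scales $T_N\ge1$ such that
\begin{equation}\label{quench}
\log T_N=o(\log N),\qquad \omega_N(T_Nt)/\log N\to w(t)\quad\text{locally uniformly},
\end{equation}
with $w$ continuous on $\mathbb R$.

A \emph{reflection} of $w$ is a continuous path $Y$ in $[-1,1]$ with $\dd Y=\dd w+\dd\ell_0-\dd\ell_1$, where $\dd\ell_0$ and $\dd\ell_1$ are positive measures carried by $\{Y=-1\}$ and $\{Y=1\}$. It is determined by its initial value, and all reflections agree once $w$ has made an increment of modulus $2$. Suppose that $w$ makes increments $+2$ and $-2$ in every half-line $(-\infty,t]$. Then it has a unique reflection $Y$ on $\mathbb R$. We call $w$ \emph{regular} if, in addition, $Y(0)\neq0$ and the supports of $\dd\ell_0$ and $\dd\ell_1$ are exactly $\{Y=-1\}$ and $\{Y=1\}$.

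Let $i_1=0$ if $Y(0)>0$ and $i_1=1$ otherwise. Set $i_{k+1}=1-i_k$, $\beta_0=0$, and
\[
\beta_k=\inf\{\beta>\beta_{k-1}:Y(-\beta)=2i_k-1\}.
\]

\begin{theorem}[Quenched genealogy]\label{thmE}
Assume \eqref{quench} with $w$ regular. Start $X$ from any value at a time $-t_NT_N$, where $t_N\to\infty$. On the time scale $T_N$, the genealogy of a uniform sample taken at time $0$ converges to the coalescent that performs an Ewens$(\theta_{i_k})$ merger at time $\beta_k$, for each $k\ge1$, and is constant in between.
\end{theorem}

\begin{corollary}[Recurrent genic model]\label{corE}
Let $m=0$ and $T_N=(\log N)^2/\operatorname{Var}\xi(1)$. The genealogy of a uniform sample from the stationary population converges to the coalescent of Theorem \ref{thmE}, with $w$ a standard Brownian motion. If $\theta_0=\theta_1=\vartheta$, then for $s>0$
\[
\E\exp\Big(-\frac{s^2}{2}\,\frac{\mathcal T_N}{T_N}\Big)\to\frac{\sinh s}{s\,\big((1+\vartheta)\cosh 2s-\vartheta\big)} .
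\]
\end{corollary}

These results are proved in Section \ref{S5}.

\subsection{The ancestral type distribution}\label{s27}

Let $h_N(x)$ be the limit, as $T\to\infty$, of the probability under $\P_x$ that the line of an individual sampled at time $T$ has type $0$ at time $0$. Let $h_N^\xi(x)$ be its quenched version in the genic model.

\begin{theorem}[Ancestral type]\label{thmF}
Let $x\in(0,1)$.
\begin{enumerate}
\item If $\alpha_0>\alpha_1^+$ and $\alpha_1<1$, then $h_N(x)\to1$.
\item For the additive rule with $\sigma=0$, we have $h_N(x)\to x$.
\item In the genic model with $m=0$, let $\logit x_N/\log N\to y\in(-1,1)$. Let $E_N$ be the event that $\logit x_N+\xi$ first leaves $[-\log N,\log N]$ upward. Then $h_N^\xi(x_N)-1_{E_N}\to0$ in probability, and $h_N(x_N)\to(1+y)/2$.
\end{enumerate}
\end{theorem}

Part (1) includes stable polymorphisms, where $\alpha_0>\alpha_1>0$. The exponents depend on $\sigma$ only through $\sigma(0)$ and $\sigma(1)$. So the common ancestor has the type with the larger exponent, whether or not that type is usually the more abundant. The proof is in Section \ref{S6}.

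\section{The frequency process near the boundaries}\label{S3}

Let $\B_i=\{NX_i\le K\}$ and let $\tau_i$ be the entrance time into $\B_i$. Each statement holds for fixed $K$ that is large enough in terms of the exponents appearing in it, and then for large $N$. Constants $c,C>0$ do not depend on $N$ or on the starting point. They may depend on $K$ unless we say otherwise. Each statement has a mirror image, obtained by exchanging the types.

The jump maps of \eqref{sde} are strictly increasing. They multiply $X$ and $1-X$ by factors in a fixed compact subset of $(0,\infty)$. The generator $\A$ satisfies
\begin{equation}\label{power}
\A x^a=x^a\big[\Psi(x,a)+O(1/(Nx))\big],
\end{equation}
where, with $J=(1-x)j(x,u)$,
\[
\Psi(x,a)=a(1-x)\sigma(x)+\frac g2a(a-1)(1-x)^2+\int\big[(1+J)^a-1-aJ\big]\mu(\dd u).
\]
This function is Lipschitz in $x$, and $\Psi(0,a)=\psi_0(a)$.

\subsection{Branching approximation}

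Let $Q$ solve
\begin{equation}\label{cbi}
\dd Q(a)=\theta_0\,\dd a+\sqrt{2Q(a)}\,\dd\beta(a),
\end{equation}
with $\beta$ a Brownian motion, and set $I(t)=\int_0^te^{-\xi(s)}\dd s$. The time change below adapts the one used for branching diffusions in \cite{BH}.

\begin{lemma}\label{branch}
Let $NX(0)\to z\in[0,\infty)$, and let $Q$ start at $z$, independently of $\xi$. Then $NX(t)\Rightarrow e^{\xi(t)}Q(I(t))$ for each $t$. If $z>0$, then jointly $H_0(t)\Rightarrow\int_0^{I(t)}\dd a/Q(a)$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
Write \eqref{sde} as $\dd X=X(t-)\dd\Lambda+\theta_0N^{-1}(1-X)\dd t+\sqrt{2X(1-X)/N}\dd B$. The stochastic exponential of $\Lambda$ is positive, say $e^\zeta$, and has no covariation with $B$. Put $A(t)=\int_0^t(1-X)e^{-\zeta}\dd s$ and $q=NXe^{-\zeta}$. Then $\dd q=\theta_0\dd A+\sqrt{2q}\,\dd M$, where $M$ is an integral against $B$ with $\langle M\rangle=A$. The Dambis--Dubins--Schwarz theorem gives a solution $Q$ of \eqref{cbi} with
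\begin{equation}\label{rep}
NX(t)=e^{\zeta(t)}Q(A(t)),\qquad \dd H_0=\dd A/Q(A).
\end{equation}
The process $B$ remains a Brownian motion when the whole environment is added to the initial $\sigma$-field. Hence $Q$ is independent of the environment.

Setting $X=0$ and $N=\infty$ in the integrands that define $\zeta$ gives $\xi$. By Gronwall's lemma, $\E[NX(s)]\le C$ for $s\le t$. The integrands are Lipschitz in $X$, so Doob's inequality gives $\sup_{s\le t}|\zeta(s)-\xi(s)|\to0$ and $A(t)\to I(t)$ in probability. The claim follows from \eqref{rep}, scaling, and the continuity of $Q$ and of its clock; see (A1) and (A2).
\end{proof}

\subsection{Hitting times and mixing}

We use the following observation several times. Let $\tau$ be the exit time of a process $Z$ from an interval, and let $f>0$ be monotone. Suppose that $e^{-c(t\wedge\tau)}f(Z(t\wedge\tau))$ is a submartingale, that $f(Z)\le f_+$ up to and including time $\tau$, and that $f(Z(\tau))\le f_-$ on exit at the end where $f$ is smaller. Then
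\begin{equation}\label{device}
\P(\text{exit at the other end by time }t)\ge\frac{f(Z(0))-f_-}{f_+}-e^{-ct}.
\end{equation}

\begin{lemma}\label{up}
Let $\eta>0$. Then $\sup_x\E_x\tau_i\le N^{\gamma_i+\eta}$. If $\alpha_1<0$, then also $\sup_x\E_x[\tau_0\wedge\tau_1]\le N^\eta$.
\end{lemma}

\begin{proof}
Let $a=\alpha_1^-+\eta/3$ and $b=\alpha_0^++\eta/3$, so that $\psi_1(a)>0$ and $\psi_0(-b)>0$. Choose $\eps$ small and then $A$ large. We move $X$ down to $\B_0$ in four stages, skipping those already achieved.
\begin{center}
\begin{tabular}{clll}
stage & interval & $f(x)$ & target\\
\hline
1 & $1-x<2K/N$ & $e^{AN(1-x)}$ & $1-X\ge2K/N$\\
2 & $K/N<1-x<2\eps$ & $(1-x)^a$ & $1-X\ge2\eps$\\
3 & $\eps<x<1-\eps$ & $x^{-A}$ & $X\le\eps$\\
4 & $K/N<x<2\eps$ & $x^{-b}$ & $X\le K/N$
\end{tabular}
\end{center}
In each stage $\A f\ge cf$ on the interval. In stage 1, with $z=N(1-x)$, convexity of $f$ gives $\A f\ge(A\theta_1/2+A^2z/2-CAz)f$. In stages 2 and 4 this follows from \eqref{power} and its mirror image. In stage 3, two-sidedness gives $\Psi(x,-A)\to\infty$ as $A\to\infty$, uniformly on the interval.

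By \eqref{device} with $t=C\log N$, the stages succeed with probabilities at least $c$, $cN^{-a}$, $c$ and $cN^{-b}$. Repeating the attempt gives $\E_x\tau_0\le CN^{a+b}\log N$, which proves the first claim.

Let $\alpha_1<0$. If $\alpha_0\ge0$, then $\gamma_1=0$ and the second claim follows from the first. If $\alpha_0<0$, use stages 3 and 4 from $x\le1/2$, and their mirror images from $x>1/2$.
\end{proof}

\begin{lemma}\label{mix}
Let $i\in\{0,1\}$, $\eta>0$ and $u=N^{\gamma_i+\eta}$. Uniformly in $x$ and $x'$, the total variation distance between the laws of $X(u)$ under $\P_x$ and $\P_{x'}$ tends to $0$, and $H_i(u)\to\infty$ in $\P_x$-probability.
\end{lemma}

\begin{proof}
Take $i=1$. Run solutions $X\le X'$ in the same environment, with independent Brownian motions until they meet and with the same one afterwards. They stay ordered, because the jump maps are increasing. The drift of $Z=N(X'-X)$ is at most $CZ$ in modulus. Moreover, $x(1-x)+x'(1-x')\ge d(1-d)$ for $d=x'-x$. So for the convex function $f(z)=e^{-A\sqrt z}$ and $0<z<2K$, the generator of the pair applied to $f(Z)$ is at least
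\[
\tfrac12zf''(z)-Cz|f'(z)|\ge(A^2/8-CA)f(z)\ge f(z)
\]
if $A$ is large. If $X\in\B_1$, then $Z\le K$, and by \eqref{device} the solutions meet within a bounded time with probability at least $c$.

From $\B_1$ we also have $\E\int_0^1N(1-X)\dd s\le C$. By the inequalities of Markov and Jensen, $H_1(1)\ge c$ with probability at least $1/2$. By Lemma \ref{up}, applied with $\eta/2$, the number of visits to $\B_1$ before time $u$ that are a given distance apart tends to infinity in probability. Both claims follow from the strong Markov property.
\end{proof}

\begin{lemma}\label{dynkin}
Let $x\notin\B_0$ and let $\tau\le\tau_0$ be a stopping time.
\begin{enumerate}
\item If $a=0$ or $0<a<\alpha_0$, then $\E_x\big[X(\tau)^{-a}+\int_0^\tau X^{-a}\dd s\big]\le C(x^{-a}+\E_x\tau)$.
\item If $\alpha_0<1$, then $\E_xH_0(\tau)\le C(1/K+\E_x\tau/N)$, with $C$ independent of $K$.
\end{enumerate}
\end{lemma}

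\begin{proof}
The case $a=0$ is trivial. Otherwise $\psi_0(-a)<0$, and \eqref{power} gives $\A x^{-a}\le C-cx^{-a}$ outside $\B_0$. In (2) we have $\psi_0(-1)>0$, so $\A x^{-1}\ge cx^{-1}-C$ outside $\B_0$, while $NX(\tau)\ge cK$. These constants do not depend on $K$. Apply Dynkin's formula.
\end{proof}

Call $(a_0,a_1)$ \emph{admissible} if $a_0=0$ or $0<a_0<\alpha_0$, and $a_1=0$ or $0<a_1<-\alpha_1$. The supremum of $a_0+a_1$ over admissible pairs is $\gamma_0$.

\begin{lemma}\label{low}
Let $(a_0,a_1)$ be admissible and $\delta\in(0,1)$. For $x\in\B_1$ and $t\ge0$,
\[
N^{a_0}\P_x(\tau_0\le t)+\E_x\int_0^{t\wedge\tau_0}X^{-a_0}1_{\{X\le\delta\}}\dd s\le C(1+t)N^{-a_1}.
\]
\end{lemma}

\begin{proof}
For $a_1=0$ this is Lemma \ref{dynkin}(1). Otherwise pick $a\in(a_1,-\alpha_1)$, and set $z=N(1-x)$ and $f(x)=(1+z)^a$. Then $\A f/f=\psi_1(a)+O(1/(1+z))+O(1-x)$ with $\psi_1(a)<0$. Hence $\A f\le C$ on $\{1-x\le\eps\}$ for some small $\eps<1-\delta$.

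Call an \emph{excursion} a period that starts when $X$, coming from $\B_1$, enters $[0,1-\eps]$, and that ends when $X$ enters $\B_0\cup\B_1$. Let $\nu$ be the number of excursions started by time $t\wedge\tau_0$. Apply Dynkin's formula to $f$ on each period from an entrance into $\B_1$ to the start of the next excursion, stopped at $t$. Summing over the first $k$ periods gives
\[
(N\eps)^a\,\E_x[\nu\wedge k]\le(1+K)^a(1+\E_x[\nu\wedge k])+Ct .
\]
Thus $\E_x\nu\le C(1+t)N^{-a}$. For small $\eps$, every excursion starts in $[1/2,1]$. By Lemma \ref{up} its mean length is at most $N^{a-a_1}$. By Lemma \ref{dynkin}(1), given its start it contributes at most $CN^{a-a_1}$ to the left-hand side of the claim. Nothing is contributed outside the excursions.
\end{proof}

\section{Annealed results}\label{S4}

\subsection{Results related to Section \ref{s23}}\label{s41}

\begin{proof}[Proof of Theorem \ref{thmA}]
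We may assume $\gamma_0\ge\gamma_1$. Let $\eta>0$ be small.

\emph{Upper bound.} Call an interval good if both $D_0$ and $D_1$ increase by at least $1$ on it. An interval of length $u=N^{\gamma+\eta}$ is good with probability tending to $1$, uniformly in the initial value. For $\gamma=1$ this is clear, and for $\gamma<1$ it follows from Lemma \ref{mix}. On a good interval $H_0+H_1$ increases by at least $1$, because $\dd H_0+\dd H_1\ge\frac12(\dd D_0+\dd D_1)$.

Let two lines cross two consecutive good intervals. They have a common type $i$ at some time in the first one with probability at least $1-e^{-(\theta_0\wedge\theta_1)}$. Their next event then occurs before the end of the second one with probability at least $1-e^{-2}$. It is a merger with conditional probability at least $1/(1+\theta_i)$. So given $X$ they merge with probability at least some $c>0$. The Markov property of $X$ gives $\P(\mathcal T_N>2ku)\le(1-c/2)^k$. Hence $\E\mathcal T_N\le Cu$.

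\emph{Lower bound.} In a short fixed time, $X$ moves by less than $1/4$ with probability at least $1/2$. So $\E\mathcal T_N\ge c$, which settles $\gamma=0$.

Let $\gamma>0$ and $t=N^{\gamma_0-\eta}$, and choose an admissible pair with $a_0+a_1>\gamma_0-\eta$. Before $\tau_0$ we have $(NX)^{-1}\le N^{-(a_0\wedge1)}X^{-a_0}$, and $(a_0\wedge1)+a_1\ge\gamma-\eta$. Apply Lemma \ref{low} with $\delta=1/2$ and Markov's inequality. For a small constant $\delta'>0$ and any starting point in $\B_1$, with probability at least $1/2$,
\[
\tau_0>t,\qquad \mathrm{Leb}\{s\le t:X(s)\le\delta'\}\le t/4,\qquad D_0(t)\le CtN^{-\gamma+\eta}.
\]
Set $l=N^{\gamma-2\eta}=o(t)$. Call $s$ \emph{quiet} if $X(s)>\delta'$ and $D_0$ increases by at most $1$ on $[s-l,s]$. On the event above, the second condition fails on a subset of $[l,t]$ of measure at most $lD_0(t)=o(t)$. So the quiet times in $[0,t]$ have measure at least $t/2$.

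By Lemma \ref{up}, the stationary process enters $\B_1$ within time $N^{\gamma_0+\eta}$ with probability tending to $1$. By stationarity, the time $0$ is therefore quiet with probability at least $cN^{-2\eta}$. If it is, then with probability at least $\delta'^2e^{-2-2\theta_0}$ both sampled lines have type $0$ and see no event for a time $l$. Thus $\E\mathcal T_N\ge cN^{\gamma-4\eta}$.
\end{proof}

\subsection{Results related to Section \ref{s24}}\label{s42}

We first describe one collapse of type $0$. Let $\Delta(y)=\int_0^1\dd a/Q(a)$, where $Q$ starts at $y$; in particular $\Delta(0)=\infty$. Let $I=I(\infty)$ be independent of $Q$.

\begin{lemma}\label{bottle}
Let $\alpha_1<\alpha_0<1$ and $NX(0)\to z\in(0,\infty)$. Then $H_0(\tau_1)\Rightarrow\Delta(z/I)$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
By \eqref{rep}, $\tau_1\to\infty$ in probability. By (A1) and (A2), $\int_0^I\dd a/Q(a)$ has the law of $\Delta(z/I)$ when $Q(0)=z$. If $\alpha_0\le0$, then $I=\infty$ by (A4), and Lemma \ref{branch} gives the claim.

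If $\alpha_0>0$, then $I<\infty$, $Q(I)>0$, and $e^{\xi(t)}Q(I(t))\to\infty$ almost surely as $t\to\infty$. By Lemma \ref{branch} it remains to show that $H_0(\tau_1)$ is small when $NX(0)=z'$ is large. Choose $a\in(\gamma_1,\alpha_0)$, which is possible since $\gamma_1=\alpha_1^+$. Before $\tau_0$ we have $\dd H_0\le(NX)^{-a}\dd t$. Lemmas \ref{dynkin}(1) and \ref{up} give
\[
\P_{z'/N}(\tau_0<\tau_1)+\E_{z'/N}H_0(\tau_0\wedge\tau_1)\le C\big(z'^{-a}+N^{-a}\E_{z'/N}\tau_1\big)=Cz'^{-a}+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{paint}
On states in which all lines have type $0$,
\[
F(y):=\E\big[e^{\Delta(y)G_0}\big]e^{\infty G_1}-\mathrm{Id}=\sum_{k\ge0}e^{-y}\frac{y^k}{k!}(M_k-\mathrm{Id}).
\]
If $\kappa=\alpha_0\in(0,1)$ and $\xi$ is non-lattice, then
\begin{equation}\label{tail}
z^\kappa\,\E F(z/I)\to c_I\Gamma(1+\kappa)\,\Xi_\kappa\qquad\text{as }z\to\infty,
\end{equation}
with $c_I$ as in \textup{(A4)}. If $\alpha_0\le0$, then \eqref{tail} holds with $\kappa=0$ and $c_I=1$.
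\end{lemma}

\begin{proof}
Write $Q$ as a sum of $2d$ independent processes as in (A3), which we regard as colors. The first $d$ start at $y/d$ and have no immigration. The last $d$ start at $0$ and have immigration rate $\theta_0/d$. Sample colors according to the proportions at time $1$.

By (A3) and the moment duality for the neutral Wright--Fisher diffusion, these colors can be produced as follows. Run $G_0$ for the time $\Delta(y)$. Then give each line of type $0$ a uniform color among the first $d$, and each line of type $1$ a uniform color among the last $d$. This remains true if $Q$ has a zero in $[0,1]$: apply (A3) from rational times decreasing to the last zero, and use (A2).

By (A1), on the other hand, the masses at time $1$ are independent Gamma variables. The first $d$ have Poisson$(y/d)$ shapes and the last $d$ have shape $\theta_0/d$. As $d\to\infty$, distinct lines get distinct colors. There remain $k\sim\mathrm{Poisson}(y)$ colors of shape $1$, and a class of total shape $\theta_0$ whose colors form an independent Ewens$(\theta_0)$ partition. Applying $e^{\infty G_1}$ to the lines of that class gives $M_k$. This proves the formula for $F$.

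It shows that $F$ is continuous and $F(y)=O(1/(1+y))$. By (A4), $z^\kappa\P(z/I<y)$ is at most $Cy^\kappa$ and tends to $c_Iy^\kappa$. As $\kappa<1$, we get $z^\kappa\E F(z/I)\to c_I\int_0^\infty F(y)\kappa y^{\kappa-1}\dd y$. Termwise integration gives \eqref{tail}. If $\alpha_0\le0$, then $I=\infty$ and $F(0)=\Xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Fix $u=N^{\gamma_1+\eta}$ with $\gamma_1+\eta<\gamma_0$. We keep $K$ fixed until the last step.

\textbf{Step 1: the waiting time is exponential.} By Lemma \ref{low}, $\P_x(\tau_0\le2u)\to0$ uniformly for $x\in\B_1$. By Lemma \ref{mix} it follows that $\P(\tau_0\le u)\to0$. It also follows that the laws of $(\tau_0,X(\tau_0))$ under $\P_x$ and $\P$ are at total variation distance $o(1)$, uniformly for $x\in\B_1$.

By stationarity, $\P(t-u<\tau_0\le t)\le\P(\tau_0\le u)$. By Lemma \ref{mix}, the path after $t$ is almost independent of the path before $t-u$. Hence, uniformly in $t$ and in the Borel set $E$,
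\[
\P\big(\tau_0>t,\,(\tau_0-t,X(\tau_0))\in E\big)=\P(\tau_0>t)\,\P\big((\tau_0,X(\tau_0))\in E\big)+o(1).
\]
The atoms of $\tau_0$ are uniformly small, so there is $m_N$ with $\P(\tau_0>m_N)\to e^{-1}$. The display then shows that $\tau_0/m_N$ is asymptotically standard exponential and independent of $Z_N=NX(\tau_0)$. We take $Z_N$ under $\P_1$, so that $Z_N\in[cK,K]$ with $c$ independent of $K$. We have $u=o(m_N)$. Lemma \ref{mix} gives $\sup_x\P_x(\tau_0>u+m_N)\le1/2$, so $\E_1\tau_0\sim m_N$. By Lemmas \ref{up} and \ref{low}, $\log m_N/\log N$ is eventually as close to $\gamma_0$ as we wish if $K$ is large.

\textbf{Step 2: the limit for fixed $K$.} Consider a time window of length $O(m_N)$ ending at $0$. By Lemma \ref{mix} we may start $X$ at $1$, a time $u$ before the window. Call a period from an entrance into $\B_i$ to the next entrance into $\B_{1-i}$ a \emph{phase} $i$, and cut the path into alternating phases. Pass to a subsequence along which $Z_N\Rightarrow Z$.

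By Step 1, Lemma \ref{bottle} and the strong Markov property, the lengths of the phases $1$ divided by $m_N$, and the increments of $H_0$ in the phases $0$, converge to two independent i.i.d.\ sequences. Their laws are the standard exponential law and that of $\Delta(Z/I)$. By Lemma \ref{up}, the phases $0$ last $o(m_N)$. So they form in the limit a marked Poisson process of rate $1$. By Lemma \ref{mix}, applied on a grid, the increments of $H_1$ over all subintervals of length $\eps m_N$ tend to infinity simultaneously, for each $\eps>0$.

Consider the \emph{reduced} genealogy, which in phase $i$ uses only the term $G_i\,\dd H_i$ of \eqref{rates}. Lines of type $0$ are unchanged until, going backward, they cross a phase $0$. There the kernel $e^{\Delta G_0}$ acts, where $\Delta$ is the increment of $H_0$. Within a further time $o(m_N)$ the kernel $e^{\infty G_1}$ acts, and all lines have type $0$ again. So on the time scale $m_N$ the reduced genealogy converges to the chain with generator $\E F(Z/I)$. Set
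\begin{equation}\label{TNK}
T_{N,K}=\frac{m_N}{c_I\Gamma(1+\kappa)\,\E[Z_N^{-\kappa}]}.
\end{equation}
By \eqref{tail}, the limiting generator on the time scale $T_{N,K}$ tends to $\Xi_\kappa$ as $K\to\infty$, uniformly in the law of $Z$.

\textbf{Step 3: the neglected terms.} The term $G\,\dd t/N$ is negligible because $m_N=o(N)$. By Lemmas \ref{dynkin}(2) and \ref{up}, the increment of $H_{1-i}$ in a phase $i$ has conditional mean at most $C/K+o(1)$, with $C$ independent of $K$. In the limit, a window of length $tT_{N,K}$ meets on average at most $C(1+t)K^\kappa$ phases. Since $\kappa<1$, the sum of the neglected increments tends to $0$ in probability as $N\to\infty$ and then $K\to\infty$. So the true and the reduced genealogy can be coupled to agree on the window with probability tending to $1$. It remains to take $T_N=T_{N,K_N}$ with $K_N\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2) and of the last assertion]
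Take $u=N^{\gamma_1+\eta}=o(N)$. Choose an admissible pair with $a_0+a_1>1$, and with $a_0\le1$ if $\alpha_1<0$. As before we start $X$ at $1$, a time $u$ before a window of length $O(N)$. By Lemma \ref{low}, with probability tending to $1$ the process avoids $\B_0$ in the window.

If $\alpha_1<0$, Lemma \ref{low} gives, for each $\delta<1$ and $t>0$,
\[
\frac1N\E_1\int_0^{tN\wedge\tau_0}X^{-1}1_{\{X\le\delta\}}\dd s\le CN^{1-a_0-a_1}\to0 .
\]
Hence $D_0(Nt)\to t$ in probability. If $\alpha_1\ge0$, then $a_0>1$, and the same expectation is at most $C\delta^{a_0-1}$ for $\delta\le1/2$, with $C$ independent of $\delta$. By Lemma \ref{mix}, the variance of $N^{-1}\int_0^{tN}(X\vee\delta)^{-1}\dd s$ under $\P$ tends to $0$. Therefore, if $\delta_N\to0$ slowly enough, $e_N=\E(X\vee\delta_N)^{-1}\ge1$ stays bounded and $D_0(T_Nt)\to t$ for $T_N=N/e_N$. In both cases the convergence is locally uniform, by monotonicity.

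Pairs of lines of type $0$ thus merge at rate $2$ on the time scale $T_N$. Since $\dd H_0\le\dd D_0$, the number of changes from type $0$ to type $1$ in the window is tight. By Lemma \ref{mix}, a line that takes type $1$ returns to type $0$ within time $o(N)$. During that time $D_0$ increases by $o(1)$, so with probability tending to $1$ no other line has an event. This proves convergence to $\mathcal K$.

Finally let $\alpha_1<0$, in either part of the theorem. By Lemmas \ref{mix} and \ref{low}, $\P(X(0)\le\delta)=u^{-1}\int_u^{2u}\P_1(X(s)\le\delta)\dd s+o(1)\to0$ for each $\delta<1$. So a uniform sample has type $0$ with probability tending to $1$.
\end{proof}

\subsection{Results related to Section \ref{s25}}\label{s43}

\begin{proof}[Proof of Theorem \ref{thmC}]
Here $\gamma_0=2\kappa$ and $\gamma_1=0$, so (3) follows from Theorem \ref{thmB}(2). Let $\kappa\le1/2$. Steps 1 and 2 above and the argument for uniform samples did not use $\gamma_0<1$, so they apply. We compute $T_{N,K}$.

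Let $V=N(1-X)/X$, and let $\mathcal E$ be the generator of $ve^{-\xi}$. By It\^o's formula, $V$ has generator
\[
\A\varphi=\mathcal E\varphi+(1+v/N)^2v\varphi''+(1+v/N)\big(\theta_1+(2-\theta_0)v/N\big)\varphi' .
\]
Let $\mathcal L$ be the same operator with $N=\infty$, and let $\varphi_p(v)=(1+v)^p$. Outside $\B_0$ we have $v\le N^2/K$. Hence, with constants independent of $K$,
\begin{align}
\A\varphi_p&=\varphi_p\big[\psi_0(-p)+O(1/(1+v))+O(1/K)\big],\label{phip}\\
|\A\varphi_\kappa-\mathcal L\varphi_\kappa|&\le C\big(N^{\kappa-1}+N^{-2}\varphi_{1+\kappa}\big).\label{err}
\end{align}
For $p>\kappa$, \eqref{phip} and Dynkin's formula give
\begin{equation}\label{sub}
\E_1\int_0^{\tau_0}\varphi_p(V)\,\dd s\le C\,\E_1\big[\tau_0+\varphi_p(V(\tau_0))\big].
\end{equation}
The function $\chi=\mathcal L\varphi_\kappa$ is bounded and continuous, because $\mathcal Ev^\kappa=0$. By Lemma \ref{mix}, $\int_0^\infty|\E_x\chi(V(s))-\E\chi(V)|\dd s\le Cu$ for all $x$. By the strong Markov property,
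\[
\E_1\int_0^{\tau_0}\chi(V)\,\dd s=\E_1\tau_0\,\E\chi(V)+O(u).
\]
Apply Dynkin's formula to $\varphi_\kappa$. Use \eqref{err}, \eqref{sub} with $p=1+\kappa$, and $V(\tau_0)\sim N^2/Z_N\le CN^2/K$. This yields
\begin{equation}\label{flux}
N^{2\kappa}\E[Z_N^{-\kappa}]\big(1+O(1/K)+o(1)\big)=m_N\big(\E\chi(V)+o(1)\big).
\end{equation}

We next find the limit of $\E\chi(V)$. For $0<p<\kappa$, \eqref{phip} gives $\E_1\int_0^{2u\wedge\tau_0}\varphi_p(V)\dd s\le Cu$. With Lemma \ref{mix} and $\P_1(\tau_0\le2u)\to0$, this shows that $V$ is tight under $\P$. By the mirror image of Lemma \ref{branch}, $V$ is approximated at fixed times by the process with generator $\mathcal L$,
\[
\bar V(t)=e^{-\xi(t)}\bar Q(\bar I(t)),\qquad \bar I(t)=\int_0^te^{\xi(s)}\dd s,
\]
where $\bar Q$ has immigration rate $\theta_1$. By time reversal, $e^{-\xi(t)}\bar I(t)$ has the law of $I(t)$. Let $\mathsf G$ be an independent Gamma$(\theta_1)$ variable. Since $\bar I(t)\to\infty$, (A1) gives $\bar V(t)\Rightarrow\mathsf GI$ as $t\to\infty$, from any initial law. By stationarity, $V\Rightarrow\mathsf GI$ under $\P$.

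If $\bar V(0)=0$, then $\bar V(t)$ has the law of $\mathsf GI(t)$. As $e^{-\kappa\xi}$ is a martingale, integration by parts gives $\E[e^{-\kappa\xi(t)}\bar I(t)^\kappa]=\kappa\int_0^t\E[I(s)^{\kappa-1}]\dd s$. Since $|\varphi_\kappa(v)-v^\kappa|\le1$, Dynkin's formula for $\bar V$ gives
\[
\E\chi(\mathsf GI)=\lim_{t\to\infty}\frac{\E\varphi_\kappa(\bar V(t))}{t}=\frac{\Gamma(\theta_1+\kappa)}{\Gamma(\theta_1)}\,\kappa\,\E[I^{\kappa-1}].
\]
Inserting this into \eqref{flux} and \eqref{TNK}, we get $T_{N,K}=c_*^{-1}N^{2\kappa}(1+O(1/K)+o(1))$. This proves (1).

For $\kappa=1/2$, Step 3 needs two changes. First, $\dd H_0=N^{-2}V\dd t$. So \eqref{sub} with $p=1$, which holds equally from any point of $\B_1$, bounds the mean increment of $H_0$ in a phase $1$ by $C/K+o(1)$. Second, we keep the term $G\,\dd t/N$ in the reduced genealogy. All lines have type $0$ except for a vanishing fraction of the time, so this term adds $\mathcal K$ to the limiting generator. This proves (2).
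\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We have $\psi_0(1)=\sigma$ and $\psi_1(1)=-\sigma$. If $\sigma>0$, then $\alpha_0>-1>\alpha_1$. So $\gamma_1<1<\gamma_0$ and Theorem \ref{thmB}(2) applies. The case $\sigma<0$ is symmetric.

Let $\sigma=0$ and $\rho=g+\int u^2\mu(\dd u)>0$. Direct computation gives $\A x=(\theta_0(1-x)-\theta_1x)/N$ and
\[
\A x^2\ge\rho x^2(1-x)^2-\frac CN,\qquad \A\frac{x}{1-x}\ge\frac\rho4\,\frac{x^2}{1-x}-\frac{\theta_1}N\quad\text{outside }\B_1 .
\]
Fix $t$ and let $\tau=\tau_1\wedge tN$. Uniformly in $x$, and with $C$ independent of $K$,
\[
\E_x\int_0^\tau X^2(1-X)^2\dd s\le C(1+t),\qquad \E_x\int_0^\tau\frac{X^2}{1-X}\dd s\le C(N/K+t).
\]
H\"older's inequality gives $\E_x\int_0^\tau X^2\dd s=O(N^{2/3})$. Since $x/(1-x)=x+x^2/(1-x)$, we obtain
\begin{equation}\label{mart}
\E_x\int_0^\tau X\,\dd s=o(N),\quad \E_xH_1(\tau)\le\frac CK+o(1),\quad \E_xX(\tau)=x+\frac{\theta_0\E_x\tau}{N}+o(1).
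\end{equation}
The last relation shows that $\tau_1/N$ is tight, uniformly in $x$. For $x\in\B_0$, the first and last relations show that any limit $\Phi$ of the distribution functions of $\tau_1/N$ satisfies $\Phi(t)=\theta_0\int_0^t(1-\Phi)$ for almost every $t$. So $\tau_1/N$ is asymptotically exponential with rate $\theta_0$. The mirror statements hold too.

Call $1-i$ the \emph{resident} type during a phase $i$. By the above, and by starting far in the past, the resident type converges on the time scale $N$ to the stationary chain of the statement. This chain is reversible. By \eqref{mart}, the resident frequency is $1-o(1)$ except for a vanishing fraction of the time. By stationarity, a uniform sample therefore has the resident type with probability tending to $1$. By Jensen's inequality, the clock $H_i$ diverges on all subintervals of length $\eps N$ of a phase $i$. The increment of $H_{1-i}$ there is negligible as $K\to\infty$. So the lines merge according to $G\,\dd t/N$ while their type is resident. On crossing backward into a phase $i$ they undergo $e^{\infty G_i}$ within time $o(N)$.
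\end{proof}

\section{Quenched results}\label{S5}

Let $X$ evolve in the environment $\omega$. Set $R=\logit X$, $W=e^R$ and $U=NWe^{-\omega}$. By It\^o's formula,
\begin{align}
\dd(R-\omega)&=(\theta_0-1)\dd D_0-(\theta_1-1)\dd D_1+\dd M,\qquad\langle M\rangle=2(D_0+D_1),\label{logit}\\
\dd U&=e^{-\omega}(1+W)\big(\theta_0+(2-\theta_1)W\big)\dd t+(1+W)\sqrt{2Ue^{-\omega}}\,\dd B,\label{U}
\end{align}
while $0<X<1$ and while $X<1$, respectively. The drift in \eqref{U} is $\theta_0(1+W)^2e^{-\omega}$ plus a locally bounded multiple of $U$. So a representation like \eqref{rep} holds near $0$, and the genealogy is well defined. Let $Y_N(t)$ be $R(T_Nt)/\log N$ truncated to $[-1,1]$.

\begin{lemma}\label{reflect}
Assume \eqref{quench}, and start $X$ at time $T_Ns_0$ with $Y_N(s_0)\to y$. Let $Y$ be the reflection of $w$ with $Y(s_0)=y$. Then $Y_N\to Y$ locally uniformly in probability. For $s_0\le s<t$, the increments of the clocks over $[T_Ns,T_Nt]$ have the following limits in probability.
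\begin{enumerate}
\item If $Y>-1$ on $[s,t]$, the increment of $D_0$ tends to $0$.
\item If $Y<1$ on $[s,t]$ and $\ell_0(t)>\ell_0(s)$, the increment of $H_0$ tends to $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
While $|Y_N|\le1-\eps$, we have $\dd D_i\le2N^{-\eps}\dd t$. Since $T_N=N^{o(1)}$, the integral of the right-hand side of \eqref{logit} over those times tends to $0$, uniformly on bounded rescaled intervals. The jumps of $Y_N$ tend to $0$. So any increment of $Y_N$ larger than $4\eps$ contains an increment of size $\eps$ made inside $[-1+\eps,1-\eps]$, which must be matched by $w$. Hence $(Y_N)$ is tight, every limit $\bar Y$ is continuous, and $\bar Y-w$ is locally constant on $\{|\bar Y|<1\}$.

To identify the behavior at $-1$, choose $\delta>0$ such that, for $W\le\delta$, the drift in \eqref{U} is at least $\theta_0e^{-\omega}/2$ and $(1+W)^2\le2$. Let $J(r)=\int_r^{T_Nt}e^{-\omega_N}$ and $b>0$. By It\^o's formula,
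\[
(b+2J(r))^{-\theta_0/4}\exp\big(-U(r)/(b+2J(r))\big)
\]
is a supermartingale until $W$ exceeds $\delta$. Therefore
\[
\P\big(U(T_Nt)\le b,\ W\le\delta\text{ on }[T_Ns,T_Nt]\big)\le e\,\big(b/J(T_Ns)\big)^{\theta_0/4}.
\]
By continuity of $w$, $J(T_Ns)\ge N^{-w(s)-o(1)}$. Taking $b=N^{-w(s)-\eps}$, we find that
\begin{equation}\label{push}
\bar Y(t)\ge-1+w(t)-w(s)\qquad\text{whenever }\bar Y<0\text{ on }[s,t].
\end{equation}
This holds almost surely for rational $s<t$, hence for all $s<t$.

Now let $\bar Y<0$ on $[s,t]$. The function $\bar Y-w$ is constant until the first visit of $\bar Y$ to $-1$ in $[s,t]$, if there is one. Applying \eqref{push} from that visit gives $(\bar Y-w)(t)\ge(\bar Y-w)(s)$. So $\bar Y-w$ is nondecreasing where $\bar Y<0$, and by symmetry nonincreasing where $\bar Y>0$. Thus $\bar Y=Y$.

Claim (1) follows, since $X\ge N^{-1+\eps}$ on the interval, for some $\eps>0$, with probability tending to $1$. In (2), the increment of $D_1$ tends to $0$ by the mirror image of (1). By Skorokhod's formula, there is $\eps>0$ such that $Y(s)+w(r)-w(s)<-1-2\eps$ for $r$ in a subinterval of $[s,t]$. Consider the event that the increment of $D_0$ is at most a constant $A$. On it, \eqref{logit} shows that the oscillation of $R-\omega_N$ is bounded in probability. Moreover, $R(T_Ns)\le Y_N(s)\log N$ when $Y_N(s)<1$. So, up to an event of vanishing probability, $X\le N^{-1-\eps}$ on the subinterval. Then $D_0$ increases by at least $cN^\eps>A$. Hence the event has probability tending to $0$.
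\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Given a time horizon, choose $s_0$ so negative that all reflections started at $s_0$ agree with $Y$ within that horizon. Condition on $X(T_Ns_0)$. Lemma \ref{reflect} holds along every convergent sequence of initial values, hence uniformly in them.

As $Y(0)\ne0$, the sample has type $i_1$ with probability tending to $1$. Let $\eps$ be small. Suppose that all lines have type $i_k$ at the rescaled backward time $\beta_{k-1}+\eps$, or at time $0$ if $k=1$. By Lemma \ref{reflect}(1) or its mirror image, nothing happens to them until $\beta_k-\eps$. On $[\beta_k-\eps,\beta_k+\eps]$, regularity and Lemma \ref{reflect} show that the increment of $H_{i_k}$ tends to $\infty$ and that of $D_{1-i_k}$ tends to $0$. Also $T_N/N\to0$. So the kernel over this interval converges to $e^{\infty G_{i_k}}$, after which all lines have type $i_{k+1}$. The theorem follows by induction on $k$.
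\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
By Donsker's theorem and Skorokhod's representation, we may assume that \eqref{quench} holds almost surely with $w$ Brownian. Such a path is almost surely regular, so Theorem \ref{thmE} applies conditionally on the environment. The path $Y$ is a stationary reflected Brownian motion, which is reversible with uniform marginal law. Started at distance $d$ from one endpoint, it hits the other at a time $\tau$ with $\E e^{-s^2\tau/2}=\cosh(ds)/\cosh(2s)$. Therefore the increments of $(\beta_k)$ are independent, as for the extrema of \cite{NP}, with
\[
\E e^{-s^2\beta_1/2}=\frac{\sinh s}{s\cosh2s},\qquad \E e^{-s^2(\beta_{k+1}-\beta_k)/2}=\frac1{\cosh2s}\quad(k\ge1).
\]
A pair merges at each $\beta_k$ with probability $1/(1+\vartheta)$. Summing the geometric series gives the formula.
\end{proof}

\section{The ancestral type}\label{S6}

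\begin{proof}[Proof of Theorem \ref{thmF}]
Given $X$, draw Poisson points with intensities $\theta_0\dd H_0$ and $\theta_1\dd H_1$. A line that passes a point of $H_i$, going backward, takes or keeps the type $1-i$. Its type at time $0$ is thus decided by the first point after $0$, which exists since $H_0(t)+H_1(t)\ge2t/N$. Hence $h_N(x)$ is the probability that this point belongs to $H_1$. The same holds for $h_N^\xi(x)$, conditionally on $\xi$. For diffusions this is the representation of Taylor \cite{Ta07}.

(1) Here $\gamma_1=\alpha_1^+$. Choose $\gamma_1+\eta<a<\alpha_0\wedge1$ and set $u=N^{\gamma_1+\eta}$. Lemma \ref{mix} gives $H_1(u)\to\infty$. Lemma \ref{dynkin}(1) gives $\P_x(\tau_0\le u)+\E_xH_0(u\wedge\tau_0)\le CN^{-a}(x^{-a}+u)\to0$.

(2) Here $\alpha_0=\alpha_1=-1$. By Lemma \ref{up}, $\E_x[\tau_0\wedge\tau_1]=o(N)$. As the drift of $X$ is $O(1/N)$, we get $\P_x(\tau_1<\tau_0)\to x$. By Lemma \ref{dynkin}(2), both clocks have mean at most $C/K+o(1)$ at time $\tau_0\wedge\tau_1$. In the phase $i$ that follows, $H_i$ diverges and $H_{1-i}$ stays small, as shown in the proof of Theorem \ref{thmD}. Let $K\to\infty$.

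(3) Couple the environments as in the proof of Corollary \ref{corE}. Almost surely, $y+w$ crosses the first endpoint of $[-1,1]$ that it hits immediately after hitting it. By Lemma \ref{reflect}, $h_N^\xi(x_N)$ tends to $1$ if this endpoint is $1$, and to $0$ otherwise. The indicator of $E_N$ has the same limit, whose mean is $(1+y)/2$.
\end{proof}

\appendix
\section{Quoted results}\label{App}

Let $Q$ solve \eqref{cbi} with immigration rate $\theta\ge0$ and $Q(0)=y$. Then $2Q$ is a squared Bessel process of dimension $2\theta$. For (A1) and (A2), see \cite[Chapter XI]{RY}.

\begin{itemize}
\item[(A1)] For $c>0$, $Q(c\,\cdot)/c$ solves the same equation from $y/c$. The variable $Q(1)$ is Gamma distributed with scale $1$ and shape $\theta+k$, where $k\sim\mathrm{Poisson}(y)$.

\item[(A2)] Let $\theta>0$. Almost surely, $Q$ spends no time at $0$, and $\int\dd a/Q(a)$ diverges at infinity and at each end of every excursion from $0$. In particular, $t\mapsto\int_0^t\dd a/Q(a)$ is continuous with values in $[0,\infty]$ when $y>0$. The divergences follow from Lamperti's representation and the reversibility of excursions.

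\item[(A3)] A sum $Q$ of independent such processes $Q^l$, with immigration rates $\theta^l$, is such a process with rate $\sum_l\theta^l$. Given $Q$, and while $Q>0$, the proportions $Q^l/Q$ form a neutral Wright--Fisher diffusion run with the clock $\int\dd a/Q(a)$. Its pair coalescence rate is $2$ and its mutation rate to $l$ is $\theta^l$ \cite{Pe,WY,Pa}.

\item[(A4)] Let $\xi$ be a L\'evy process with bounded jumps and $I=\int_0^\infty e^{-\xi(t)}\dd t$. Almost surely, $I<\infty$ if $\E\xi(1)>0$ and $I=\infty$ otherwise \cite{BY}. If $\xi$ is non-lattice and $\E e^{-\kappa\xi(1)}=1$ for some $\kappa>0$, then $y^\kappa\P(I>y)$ converges to a constant $c_I\in(0,\infty)$ as $y\to\infty$ \cite{Go,Ri}.
\end{itemize}

\end{document}
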